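\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{main}[definition]{Main Theorem}
\newtheorem{corollary}[definition]{Corollary}

\numberwithin{equation}{section}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{The Magnus property is undecidable for limit groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a free group, the normal closure of an element determines that element up to conjugation and inversion; this is called the Magnus property. We prove that no algorithm decides whether a hyperbolic limit group has this property, and that in a certain hyperbolic limit group no algorithm decides whether two elements have equal normal closures. We also show that every finitely presented group is a free factor of a one-relator quotient of a hyperbolic limit group. Hence the word problem is unsolvable in the class of one-relator quotients of limit groups, whose study was begun by J.~Howie and M.~S.~Saeed.
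\end{abstract}

\section{Introduction}

Two elements $u,v$ of a group $G$ form a \emph{Magnus pair} if their normal closures coincide although $u$ is conjugate neither to $v$ nor to $v^{-1}$. A group without Magnus pairs is said to have the \emph{Magnus property}. The theory of one-relator groups starts with three theorems of W.~Magnus: the Freiheitssatz, the Magnus property of free groups \cite{Mag30}, and the solution of the word problem \cite{Mag32}. Much of this theory has been carried over from free groups to orientable surface groups (see \cite{Hem90}, \cite{How04}, \cite{Bog05}).

Free groups of finite rank and orientable surface groups are \emph{limit groups}: they are finitely generated, and each of their finite subsets is mapped injectively by some homomorphism to a free group. J.~Howie and M.~S.~Saeed \cite{HS09} proposed a theory of one-relator quotients of limit groups and proved three versions of the Freiheitssatz for them. O.~Bogopolski and K.~Sviridov \cite{BS08} asked whether all limit groups have the Magnus property. The answer is positive for the \emph{elementarily free} groups, that is, the finitely generated groups with the first-order theory of a non-abelian free group (see Corollary~\ref{CorTower}). The general question was answered by L.~Louder and N.~Touikan.

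\begin{theorem}[\cite{LT18}] \label{ThmLT}
There is a limit group which contains a Magnus pair.
\end{theorem}

Three problems remain after these results. Does every one-relator quotient of a limit group have solvable word problem? Is there an effective criterion, in place of conjugacy, for two elements of a limit group to have the same normal closure? Can one recognise the limit groups with the Magnus property? To our knowledge all three were open. We answer them negatively, already for hyperbolic limit groups. The normal closure of a subset $X$ in a group $G$ is written $\ncl{X}_G$.

\begin{main} \label{Main}
Let $Q$ be a finitely presented group, let $k\geqslant 1$, and let $S\subseteq\Z$ be recursively enumerable.
\begin{itemize}
\item[{\rm (1)}] There are a hyperbolic limit group $L$, an element $r\in L$ which is not a proper power, and a free group $\Phi$ of finite rank such that
\[ L/\ncl{r^k}_L\ \cong\ Q\ast(\Z/k\Z)\ast\Phi. \]
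\item[{\rm (2)}] There are a hyperbolic limit group $L$ and elements $x,y,x',y'\in L$ such that, for all $n\in\Z$, the element $xy^n$ is not conjugate to $(x'y'^{\,n})^{\pm1}$ and
\[ \ncl{xy^n}_L=\ncl{x'y'^{\,n}}_L\quad\Longleftrightarrow\quad n\in S. \]
\item[{\rm (3)}] There is a computable sequence of finite presentations of hyperbolic limit groups $L_n$ $(n\in\Z)$ such that $L_n$ has the Magnus property if and only if $n\notin S$.
\end{itemize}
Each of these limit groups is a subgroup of an elementarily free limit group.
\end{main}

Choosing for $Q$ a group with unsolvable word problem and for $S$ a non-recursive set, we obtain the three answers.

\begin{corollary} \label{CorUndec}
The following statements hold.
\begin{itemize}
\item[{\rm (1)}] Some hyperbolic limit group has a one-relator quotient with unsolvable word problem.
\item[{\rm (2)}] In some hyperbolic limit group it is undecidable whether two given elements have the same normal closure.
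\item[{\rm (3)}] No algorithm decides, given a finite presentation of a hyperbolic limit group, whether this group has the Magnus property.
\end{itemize}
\end{corollary}

The relator in (1) can be taken to be a $k$-th power for any prescribed $k$. Over a free group this is the easy case of the word problem, by B.~B.~Newman's spelling theorem \cite{New68}. Our examples also show how much can be lost in passing to a subgroup of finite index.

\begin{corollary} \label{CorIndex}
There is an elementarily free group, in particular a group with the Magnus property, which has a subgroup of finite index in which equality of the normal closures of two elements is undecidable.
\end{corollary}

Undecidability is usually brought into hyperbolic groups by the construction of E.~Rips \cite{Rip82}. That construction is not available here, since a non-trivial finitely generated normal subgroup of a non-abelian limit group has finite index \cite{BH07}. Instead, we force one element into the normal closure of another by gluing in a planar surface. This device comes from the example behind Theorem~\ref{ThmLT}. We attach such surfaces to a subgroup $A$ of a free group $F$, and thereby make a chosen list of consequences that hold in $F$ valid in an overgroup of $A$. For (2) we arrange that infinitely many different relators all set off the same list. For (3) we have to locate all Magnus pairs of the resulting group.

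Section~\ref{SecRed} describes the construction, and Section~\ref{SecTree} analyses it by means of Bass--Serre trees. Parts (1) and (2) of the Main Theorem and Corollary~\ref{CorIndex} are proved in Section~\ref{SecClosures}, and part (3) is proved in Section~\ref{SecMagnus}.

\section{Reduction to a subgroup of a tower} \label{SecRed}

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}h^{-1}gh$. We need the following theorem on hyperbolic towers, due to Z.~Sela \cite{Sel01}, \cite{Sel06} and to O.~Kharlampovich and A.~Myasnikov \cite{KM06}; for the topological formulation see \cite[Section 2]{BTW07}.

\begin{theorem} \label{ThmTower}
Let $T_0$ be a non-abelian free group of finite rank. For $j=1,\dots,m$, let $T_j$ be the fundamental group of a space obtained from a complex with fundamental group $T_{j-1}$ by attaching a compact connected surface $\Sigma_j$ with $\chi(\Sigma_j)\leqslant-2$, each boundary component being attached along a homotopically non-trivial loop. Suppose that for each $j$ there is a retraction $T_j\to T_{j-1}$ under which $\pi_1(\Sigma_j)$ has non-abelian image. Then $T_m$ is a hyperbolic limit group and is elementarily free.
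\end{theorem}

The next consequence rests on an observation from \cite{Bog05}. An approach to conjugacy in towers that avoids model theory is given in \cite{LT18}.

\begin{corollary} \label{CorTower}
Elementarily free groups, and in particular the group $T_m$, have the Magnus property.
\end{corollary}

\begin{proof}
Fix two finite sequences of signs $(\varepsilon_i)$ and $(\delta_j)$. The assertion that
\[ v=\prod_i(u^{\varepsilon_i})^{g_i}\quad\text{and}\quad u=\prod_j(v^{\delta_j})^{h_j} \]
always imply that $u$ is conjugate to $v$ or $v^{-1}$ is a first-order sentence. A group has the Magnus property if and only if it satisfies all these sentences, and free groups satisfy them by \cite{Mag30}.
\end{proof}

For the rest of this section and for the next one, let $F$ be a non-abelian free group of finite rank and let $A$ be a finitely generated subgroup of $F$.

\begin{definition}
A \emph{rule} is a pair of non-trivial elements $d,c\in A$ with $c\in\ncl{d}_F$. We denote it by $d\Rightarrow c$.
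\end{definition}

The normal closure in this definition is taken in $F$, so $c$ need not lie in $\ncl{d}_A$. Let $\mathcal R$ be a list of rules $d_j\Rightarrow c_j$ $(1\leqslant j\leqslant m)$, where $m\geqslant1$. For each $j$ we fix an expression
\begin{equation} \label{EqExpr}
c_j=\prod_{i=1}^{\ell_j}\bigl(d_j^{\,\varepsilon_{j,i}}\bigr)^{g_{j,i}},\qquad g_{j,i}\in F,\quad\varepsilon_{j,i}=\pm1,
\end{equation}
in which $\ell_j\geqslant3$ and the factors generate a non-abelian group. Both conditions can be met by appending the four factors $d_j$, $d_j^{-1}$, $d_j^{\,g}$, $(d_j^{-1})^g$, where $g\in F$ does not commute with $d_j$. With new letters $t_{j,i}$ we put
\begin{equation} \label{EqL}
L(A,\mathcal R)=\Bigl\langle A,\ t_{j,i}\ \Bigm|\ c_j=\prod_{i=1}^{\ell_j}\bigl(d_j^{\,\varepsilon_{j,i}}\bigr)^{t_{j,i}}\quad(1\leqslant j\leqslant m)\Bigr\rangle.
\end{equation}

\noindent
{\bf Notation.} Let $L=L(A,\mathcal R)$ and $T=L(F,\mathcal R)$, where the same expressions \eqref{EqExpr} are used for both groups. Let $\Phi$ be the free group on the letters $t_{j,i}$, and let $\rho\colon T\to F$ be the retraction given by $t_{j,i}\mapsto g_{j,i}$.

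\begin{remark} \label{RemEff}
Expressions \eqref{EqExpr} can be found by enumeration. So a finite presentation of $L$ can be computed from a basis of $A$ and the list $\mathcal R$ written in this basis.
\end{remark}

\begin{lemma} \label{LemQuot}
We have $c_j\in\ncl{d_j}_L$ for all $j$. If $K$ is a normal subgroup of $A$ containing all $c_j$ and all $d_j$, then $L/\ncl{K}_L$ is canonically isomorphic to $(A/K)\ast\Phi$.
\end{lemma}

\begin{proof}
The first statement can be read off from \eqref{EqL}. For the second, note that both sides of each relation in \eqref{EqL} are trivial in $(A/K)\ast\Phi$.
\end{proof}

Together with Lemma~\ref{LemQuot}, the following proposition reduces the Main Theorem to a suitable choice of $F$, $A$ and $\mathcal R$.

\begin{proposition} \label{Prop}
The group $L$ has the following properties.
\begin{itemize}
\item[{\rm (1)}] The natural maps $A\to L\to T$ are injective, $L$ and $T$ are hyperbolic limit groups, and $T$ is elementarily free.
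\item[{\rm (2)}] Two elements of $A$ which are conjugate in $L$ are conjugate in $A$.
\item[{\rm (3)}] If $u,v$ is a Magnus pair in $L$, then $u$ and $v$ are conjugate in $L$ to elements $u_0$ and $v_0$ of $A$, respectively, and $u_0$ is conjugate in $F$ to $v_0$ or $v_0^{-1}$.
\end{itemize}
\end{proposition}

\section{Central vertices and surface vertices} \label{SecTree}

The group $T$ is the fundamental group of the following graph of groups. There is one \emph{central vertex}, with group $F$. For each $j$ there is a \emph{surface vertex}, whose group is free on $q_{j,1},\dots,q_{j,\ell_j}$. It is joined to the central vertex by $\ell_j+1$ edges with infinite cyclic groups, which give the relations
\begin{equation} \label{EqEdges}
q_{j,1}\cdots q_{j,\ell_j}=c_j\qquad\text{and}\qquad q_{j,i}=\bigl(d_j^{\,\varepsilon_{j,i}}\bigr)^{t_{j,i}}\quad(1\leqslant i\leqslant\ell_j).
\end{equation}
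The edges of the first kind form a maximal subtree. Eliminating the $q_{j,i}$ gives back the defining presentation of $T$.

All edge groups at the central vertex lie in $A$. Replacing $F$ by $A$ and changing nothing else, we therefore obtain a graph of groups with fundamental group $L$. In particular, $A$ embeds into $L$. Let $\mathcal X$ and $\mathcal Y$ be the Bass--Serre trees of $T$ and $L$, respectively (see \cite{Ser80}). Each of their edges joins a central vertex to a surface vertex.

\begin{lemma} \label{LemEmb}
The natural maps $L\to T$ and $\mathcal Y\to\mathcal X$ are injective. Regarding them as inclusions, we have:
\begin{itemize}
\item[{\rm (1)}] Every edge of $\mathcal X$ at a surface vertex of $\mathcal Y$ belongs to $\mathcal Y$.
\item[{\rm (2)}] If $g\in T$ and the subtrees $\mathcal Y$ and $g\mathcal Y$ have a common edge, then $g\in L$.
\end{itemize}
\end{lemma}

\begin{proof}
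The edges at a vertex of a Bass--Serre tree correspond to the cosets of the incident edge groups in the vertex group. At a central vertex, the map $\mathcal Y\to\mathcal X$ is given on edges by the injections $A/C\to F/C$, where $C$ runs through the edge groups. At a surface vertex it is bijective on edges, which gives (1). A locally injective map of trees is injective. Hence the kernel of $L\to T$ acts trivially on $\mathcal Y$ and lies in $A$. Since $A\leqslant F$ embeds into $T$, the kernel is trivial.

For (2), let $e$ and $ge$ be edges of $\mathcal Y$. They lie over the same edge of the common underlying graph, so $ge=he$ for some $h\in L$. The two graphs of groups have the same edge groups, so the stabiliser of $e$ in $T$ lies in $L$. Thus $h^{-1}g\in L$.
\end{proof}

\begin{lemma} \label{LemMal}
If $g\in L$ and $A\cap A^g\neq1$, then $g\in A$.
\end{lemma}

\begin{proof}
In the free group on $q_{j,1},\dots,q_{j,\ell_j}$, the basis elements and the product $q_{j,1}\cdots q_{j,\ell_j}$ generate pairwise non-conjugate maximal cyclic subgroups. Maximal cyclic subgroups of a free group are self-normalising, and different ones intersect trivially. Consequently, no non-trivial element of $L$ fixes two different edges at a surface vertex of $\mathcal Y$.

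A geodesic between two different central vertices contains two such edges. So a non-trivial element fixes at most one central vertex. Let $o$ be the central vertex with stabiliser $A$. As $A\cap A^g$ fixes $o$ and $g^{-1}o$, we get $g^{-1}o=o$.
\end{proof}

\begin{lemma} \label{LemConj}
Let $u,v\in L$ and suppose that $u^g=v$ for some $g\in T\setminus L$. Then each of $u$ and $v$ is conjugate in $L$ to an element of $A$.
\end{lemma}

\begin{proof}
The element $u=gvg^{-1}$ leaves both $\mathcal Y$ and $g\mathcal Y$ invariant. By Lemma~\ref{LemEmb}~(2), these subtrees have no common edge, and hence at most one common vertex. Thus there is a unique vertex $p$ of $\mathcal Y$ closest to $g\mathcal Y$, and $u$ fixes $p$.

Some edge of $\mathcal X$ at $p$ does not belong to $\mathcal Y$. Indeed, if the two subtrees are disjoint, we take the first edge of the geodesic from $p$ to $g\mathcal Y$; otherwise we take any edge of $g\mathcal Y$ at $p$. By Lemma~\ref{LemEmb}~(1), the vertex $p$ is central. Its stabiliser in $L$ is therefore conjugate in $L$ to $A$. This proves the statement for $u$, and the statement for $v$ follows by symmetry.
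\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop}]
(1) For fixed $j$, the relations \eqref{EqEdges} describe the attachment of a sphere $\Sigma_j$ with $\ell_j+1$ holes along non-trivial elements of $F$. We have $\chi(\Sigma_j)=1-\ell_j\leqslant-2$. Let $T_0=F$, and let $T_j$ be the group obtained by attaching $\Sigma_1,\dots,\Sigma_j$. By \eqref{EqExpr}, the assignment $t_{j,i}\mapsto g_{j,i}$ defines a retraction $T_j\to T_{j-1}$. It sends the $q_{j,i}$ to the factors in \eqref{EqExpr}, which generate a non-abelian group. By Theorem~\ref{ThmTower}, $T=T_m$ is a hyperbolic limit group and is elementarily free.

By Lemma~\ref{LemEmb}, $L$ is a finitely generated subgroup of $T$. So it is a limit group without subgroups isomorphic to $\Z^2$, and every such limit group is hyperbolic \cite[Corollary 4.4]{Sel01}.

(2) This follows from Lemma~\ref{LemMal}.

(3) The elements $u$ and $v$ also have the same normal closure in $T$. By Corollary~\ref{CorTower}, there is $g\in T$ with $u^g=v^{\pm1}$. We have $g\notin L$, because $u,v$ is a Magnus pair in $L$. Lemma~\ref{LemConj} provides $u_0,v_0\in A$. Now $u_0$ is conjugate to $v_0^{\pm1}$ in $T$, and applying $\rho$ shows that it is so in $F$.
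\end{proof}

\section{Proof of the Main Theorem for quotients and normal closures} \label{SecClosures}

\subsection{Prescribing a one-relator quotient}

We prove part (1). Write $Q=\langle a_1,\dots,a_p\mid R_1,\dots,R_m\rangle$, where $p,m\geqslant1$ and the $R_j$ are non-trivial reduced words. Let $F$ be free on $r,s_1,\dots,s_p$. The elements
\[ r\qquad\text{and}\qquad a_i:=(r^k)^{s_i}\quad(1\leqslant i\leqslant p) \]
form a basis of a subgroup $A$ of $F$. Every $R_j$, read in $A$, lies in $\ncl{r^k}_F$. So we may take for $\mathcal R$ the list of rules $r^k\Rightarrow R_j$ $(1\leqslant j\leqslant m)$. By Proposition~\ref{Prop}~(1), $L=L(A,\mathcal R)$ is a hyperbolic limit group and a subgroup of an elementarily free limit group.

Let $K=\ncl{r^k,R_1,\dots,R_m}_A$. Lemma~\ref{LemQuot} gives $\ncl{r^k}_L=\ncl{K}_L$ and
\[ L/\ncl{r^k}_L\ \cong\ (A/K)\ast\Phi\ \cong\ Q\ast(\Z/k\Z)\ast\Phi. \]
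Finally, $r$ is not a proper power in $L$, since $\rho(r)$ is a basis element of $F$. \qed

\subsection{Two groups encoding the set \boldmath{$S$}}

Our first lemma is a standard application of G.~Higman's theorem that every finitely generated group with a recursively enumerable set of defining relations embeds into a finitely presented group \cite{Hig61}.

\begin{lemma} \label{LemP}
There are a finitely presented group $P$, elements $a,b,\eta\in P$ and a homomorphism $\varphi\colon P\to\Z$ with $\varphi(\eta)=1$ such that
\[ w_n:=[a^{\eta^n},b] \]
is trivial for $n\in S$ and has infinite order for $n\notin S$.
\end{lemma}

\begin{proof}
Let $P_0=\langle a,b,\eta\mid w_n\ (n\in S)\rangle$, and let $\varphi_0\colon P_0\to\Z$ be the exponent sum in $\eta$. In the generators $\alpha_i=a^{\eta^i}$ and $\beta_i=b^{\eta^i}$, its kernel has the presentation
\[ \langle\,\alpha_i,\beta_i\ (i\in\Z)\mid[\alpha_{i+n},\beta_i]\ (i\in\Z,\ n\in S)\,\rangle. \]
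If $n\notin S$, then killing all generators except $\alpha_n$ and $\beta_0$ maps the kernel onto the free group on these two letters. Hence $w_n=[\alpha_n,\beta_0]$ has infinite order.

By Higman's theorem, $P_0$ is a subgroup of a finitely presented group $P_1$. We put $P=P_1\times\Z$, embed $P_0$ into $P$ by $h\mapsto(h,\varphi_0(h))$, and let $\varphi$ be the second projection.
\end{proof}

Next we adjoin three generators $\xi,z,e$ to $P$ and define the finitely presented group
\begin{equation} \label{EqG}
G=\bigl\langle P,\xi,z,e\ \bigm|\ [\xi,\eta]=[z,\eta]=[z,a]=1,\ \ w^e=wz\bigr\rangle,\qquad\text{where } w=[\xi a\xi^{-1},b].
\end{equation}
Put $\xi'=\xi z$. Both $\xi$ and $\xi'$ commute with $\eta$. There is a homomorphism $\pi\colon G\to\Z^2$ with $\pi(h)=(0,\varphi(h))$ for $h\in P$, $\pi(\xi)=(1,0)$ and $\pi(z)=\pi(e)=0$. It satisfies
\begin{equation} \label{EqPi}
\pi(\xi)=\pi(\xi')=(1,0),\qquad\pi(\eta)=(0,1).
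\end{equation}

\begin{lemma} \label{LemG}
We have $\ncl{\xi\eta^n}_G=\ncl{\xi'\eta^n}_G$ if and only if $n\in S$.
\end{lemma}

\begin{proof}
Note that $\xi'\eta^n=\xi\eta^nz$. There are two cases.

{\bf Case 1.} $n\in S$.
Modulo $\ncl{\xi\eta^n}_G$ we have $\xi=\eta^{-n}$, and modulo $\ncl{\xi'\eta^n}_G$ we have $\xi=\eta^{-n}z^{-1}$. Since $z$ commutes with $a$, in both quotients $\xi a\xi^{-1}=a^{\eta^n}$, and hence $w=w_n=1$. The last relation in \eqref{EqG} then gives $z=1$. So both normal closures contain $z$, and both are equal to $\ncl{\xi\eta^n,z}_G$.

{\bf Case 2.} $n\notin S$.
In the direct product of $P$ and an infinite cyclic group $\langle z\rangle$, the elements $w_n$ and $w_nz$ have infinite order. We can therefore form the HNN extension
\[ E=\langle P\times\langle z\rangle,\ e\mid w_n^{\,e}=w_nz\rangle. \]
Sending $\xi$ to $\eta^{-n}$ and fixing $P$, $z$ and $e$ respects the relations \eqref{EqG}. The resulting homomorphism $G\to E$ sends $\xi\eta^n$ to $1$ and $\xi'\eta^n$ to $z\neq1$. So the two normal closures differ.
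\end{proof}

\subsection{Conclusion of the proof for normal closures}

We prove part (2). By \eqref{EqPi}, we can multiply each element of a finite generating set of $G$ by powers of $\xi$ and $\eta$ so that it falls into $\ker\pi$. Thus $G$ is generated by $\xi$, $\eta$ and some $\gamma_1,\dots,\gamma_p\in\ker\pi$.

Let $F$ be free on $x,y,s_0,s_1,\dots,s_p$. We define
\[ r=[x,y],\qquad g=r^{s_0},\qquad x'=x^g,\qquad y'=y^g,\qquad r'=[x',y']=r^g, \]
and $a_i=r^{s_i}$ for $1\leqslant i\leqslant p$. Let $A=\langle x,y,x',y',a_1,\dots,a_p\rangle$.

These generators form a basis of $A$. Indeed, for $H=\langle x,y\rangle$ the subgroups $H,H^{s_0},\dots,H^{s_p}$ generate their free product. We have $1\neq a_i\in H^{s_i}$, and since $1\neq g\in H^{s_0}$, the subgroups $H$ and $H^g$ generate their free product inside $H\ast H^{s_0}$. Hence there is an epimorphism
\[ \psi\colon A\to G,\qquad x\mapsto\xi,\quad x'\mapsto\xi',\quad y\mapsto\eta,\quad y'\mapsto\eta,\quad a_i\mapsto\gamma_i. \]
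Let $K$ be its kernel.

\begin{lemma} \label{LemK}
We have $r,r'\in K$ and $K\leqslant\ncl{r}_F=\ncl{r'}_F$.
\end{lemma}

\begin{proof}
The first statement holds because $\xi$ and $\xi'$ commute with $\eta$. The two normal closures agree because $r'=r^g$. Consider the quotient map
\[ \theta\colon F\to F/\ncl{r}_F=\Z^2\ast\langle s_0,\dots,s_p\rangle, \]
where $\theta(x)=(1,0)$ and $\theta(y)=(0,1)$. It kills $g$ and all $a_i$, so $\theta(x')=\theta(x)$ and $\theta(y')=\theta(y)$. By \eqref{EqPi} and the choice of the $\gamma_i$, the maps $\theta$ and $\pi\circ\psi$ agree on the basis of $A$. Therefore $K\leqslant\ker\theta$.
\end{proof}

Since $G$ is finitely presented, $K=\ncl{R_1,\dots,R_m}_A$ for some non-trivial $R_j\in A$. By Lemma~\ref{LemK}, we may take for $\mathcal R$ the list of rules
\[ r\Rightarrow R_j\qquad\text{and}\qquad r'\Rightarrow R_j\qquad(1\leqslant j\leqslant m). \]
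By Proposition~\ref{Prop}~(1), $L=L(A,\mathcal R)$ is a hyperbolic limit group and a subgroup of the elementarily free limit group $T$. Lemmas~\ref{LemQuot} and~\ref{LemK} give
\[ \ncl{r}_L=\ncl{K}_L=\ncl{r'}_L\qquad\text{and}\qquad L/\ncl{K}_L\cong G\ast\Phi. \]

Let $n\in\Z$. Modulo $xy^n$, the element $x$ becomes a power of $y$, so $r\in\ncl{xy^n}_L$. In the same way $r'\in\ncl{x'y'^{\,n}}_L$. Hence both normal closures contain $\ncl{K}_L$. They are therefore equal if and only if the images $\xi\eta^n$ and $\xi'\eta^n$ have the same normal closure in $G\ast\Phi$. As $G$ is a retract of $G\ast\Phi$, this holds if and only if they have the same normal closure in $G$. By Lemma~\ref{LemG}, this is equivalent to $n\in S$.

Finally, the abelianisation of $A$ shows that $xy^n$ is not conjugate to $(x'y'^{\,n})^{\pm1}$ in $A$. By Proposition~\ref{Prop}~(2), the same is true in $L$. \qed

\begin{proof}[Proof of Corollary~\ref{CorIndex}]
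Let $S$ be non-recursive, and let $L\leqslant T$ be the groups just constructed. By a theorem of H.~Wilton \cite{Wil08}, every finitely generated subgroup of a limit group is a retract of a subgroup of finite index. Let $T'$ be a subgroup of finite index in $T$ which retracts onto $L$. Two elements of $L$ have the same normal closure in $T'$ if and only if they do so in $L$. Thus $\ncl{xy^n}_{T'}=\ncl{x'y'^{\,n}}_{T'}$ if and only if $n\in S$.
\end{proof}

\section{Proof of the Main Theorem for the Magnus property} \label{SecMagnus}

By Proposition~\ref{Prop}~(3), Magnus pairs arise only from different conjugacy classes of $A$ which become equal in $F$. We now choose $A$ so that this happens only for the powers of one pair of elements.

\subsection{Properties of the subgroup \boldmath{$A$}}

Let $\langle a_1,\dots,a_p\mid R_1,\dots,R_m\rangle$ be a presentation of the group $P$ from Lemma~\ref{LemP}, where the $R_j$ are non-trivial reduced words. Let $F$ be free on $r$, $s$ and $s_i,s_i'$ $(1\leqslant i\leqslant p)$. We define
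\[ r'=s^{-1}rs,\qquad a_i=s_i^{-1}\,r\,s_i\,s_i'^{\,-1}\,r\,s_i'\quad(1\leqslant i\leqslant p), \]
and $A=\langle r,r',a_1,\dots,a_p\rangle$. Note that $A\leqslant\ncl{r}_F=\ncl{r'}_F$.

\begin{lemma} \label{LemA}
The elements $r,r',a_1,\dots,a_p$ form a basis of $A$. If two elements of $A$ are conjugate in $F$ but not in $A$, then for some $n\neq0$ one of them is conjugate in $A$ to $r^n$ and the other to $r'^{\,n}$.
\end{lemma}

\begin{proof}
We use the Stallings graph of $A$ (see \cite{Sta83}). Let $\Gamma$ be the labelled graph consisting of two vertices $o$ and $o'$, an $r$-loop at each of them, an $s$-edge from $o'$ to $o$, and for each $i$ a circuit of length six at $o$ which spells $a_i$. This graph is folded, so the given elements form a basis of $A=\pi_1(\Gamma,o)$.

The non-trivial conjugacy classes of $A$ correspond to the cyclically reduced closed paths in $\Gamma$, up to the choice of the initial point. Take two different classes which become equal in $F$. We can represent them by cyclically reduced closed paths $\lambda_1,\lambda_2$ with the same label. Since $\Gamma$ is folded and $\lambda_1\neq\lambda_2$, the two paths are at different vertices at every moment.

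Suppose that one of them, say $\lambda_1$, uses an edge of the $i$-th circuit. The five inner vertices of this circuit have degree two, so $\lambda_1$ runs through the whole circuit. After shifting and possibly inverting both paths, we may assume that $\lambda_1$ starts at $o$ and that the common label begins with $s_i^{-1}r$. There are exactly two $s_i$-edges, namely the first and the third edge of the circuit. The initial vertex of the latter has no outgoing $r$-edge. Hence $s_i^{-1}r$ can be read only from $o$. So $\lambda_2$ also starts at $o$, a contradiction.

Neither path uses the $s$-edge, since there is only one edge with this label. Thus each path runs around one of the two $r$-loops, and they use different loops. This is the assertion.
\end{proof}

\subsection{Conclusion of the proof for the Magnus property}

We prove part (3). Fix words in $a_1,\dots,a_p$ which represent $a,b,\eta\in P$. Substituting them into the definition of $w_n$, we obtain a computable sequence of words $W_n$ representing $w_n$. Let $\mathcal R_n$ be the list of rules
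\[ r\Rightarrow R_j\quad(1\leqslant j\leqslant m),\qquad r\Rightarrow r'^{\,-1}W_n,\qquad r'\Rightarrow r. \]
These are indeed rules: all entries are non-trivial by Lemma~\ref{LemA}, and $A\leqslant\ncl{r}_F=\ncl{r'}_F$. Put $L_n=L(A,\mathcal R_n)$. By Proposition~\ref{Prop}~(1), $L_n$ is a hyperbolic limit group and a subgroup of an elementarily free limit group. By Remark~\ref{RemEff}, a finite presentation of $L_n$ can be computed from $n$.

{\bf Case 1.} $n\in S$.
Then $W_n\in\ncl{R_1,\dots,R_m}_A$. By Lemma~\ref{LemQuot}, the subgroup $\ncl{r}_{L_n}$ contains all $R_j$ and $r'^{\,-1}W_n$, and hence $r'$. The last rule gives $r\in\ncl{r'}_{L_n}$. So $r$ and $r'$ have the same normal closure. They are different elements of a basis of $A$, so by Proposition~\ref{Prop}~(2) the element $r$ is not conjugate to $r'^{\,\pm1}$ in $L_n$. Thus $r,r'$ is a Magnus pair.

{\bf Case 2.} $n\notin S$.
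We first show that
\begin{equation} \label{EqPowers}
r'^{\,h}\notin\ncl{r}_{L_n}\qquad\text{for all integers } h\neq0.
\end{equation}
Let $r=\prod_{i=1}^{\ell}(r'^{\,\varepsilon_i})^{t_i}$ be the relation of $L_n$ which belongs to the last rule; recall that $\ell\geqslant3$. Let $D$ be the free group on $q_1,\dots,q_{\ell-1}$, and put $q_\ell=(q_1\cdots q_{\ell-1})^{-1}$. The elements $q_1,\dots,q_\ell$ and $w_n$ have infinite order, so $P$ embeds into the multiple HNN extension
\[ E=\bigl\langle P\ast D,\ t_1,\dots,t_\ell\ \bigm|\ (w_n^{\varepsilon_i})^{t_i}=q_i\quad(1\leqslant i\leqslant\ell)\bigr\rangle. \]
We map the generators of $L_n$ to $E$ by sending $r$ to $1$, $r'$ to $w_n$, each $a_i$ to the corresponding generator of $P$, the letters $t_1,\dots,t_\ell$ to themselves, and the remaining letters $t_{j,i}$ to $1$. For every rule except the last, both sides of the corresponding relation are sent to $1$. The last relation becomes $1=q_1\cdots q_\ell$, which holds in $E$. We obtain a homomorphism $L_n\to E$ which kills $r$ and sends $r'$ to an element of infinite order. This proves \eqref{EqPowers}.

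Now suppose that $L_n$ contains a Magnus pair $u,v$. Conjugating or inverting either member gives a Magnus pair again. So, by Proposition~\ref{Prop}~(3), we may assume that $u$ and $v$ lie in $A$ and are conjugate in $F$. They are not conjugate in $A$. By Lemma~\ref{LemA}, we may further assume that $\{u,v\}=\{r^h,r'^{\,h}\}$ for some $h\neq0$. But then
\[ r'^{\,h}\in\ncl{r^h}_{L_n}\leqslant\ncl{r}_{L_n}, \]
contrary to \eqref{EqPowers}. Hence $L_n$ has the Magnus property, and the proof of the Main Theorem is complete. \qed

\end{document}
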